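\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.3in,top=1.3in,right=1.3in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\TT}{\mathscr T}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\code}{\mathsf C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
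\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Cubic sixfolds with universally trivial $\mathrm{CH}_0$]{A dense set of cubic sixfolds\\ with universally trivial $\mathrm{CH}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smooth complex cubic sixfolds admitting an integral
decomposition of the diagonal are Zariski dense in moduli. The proof
combines a parity criterion, valid for cubics of any dimension, with a
construction of vector bundles on the Fermat cubic sixfold.
\end{abstract}

\maketitle

\section{Introduction}
\label{sIntroduction}

Whether a very general complex cubic hypersurface $X\subset\P^{n+1}$ is
stably rational is unknown for every $n\ge4$. Cubics are the only
hypersurfaces for which this question remains open. The answer is
negative in degree at least five by Hotchkiss~\cite{Hot}, for quartics
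by B\"ohning, von Bothmer, Pirutka and Zhang~\cite{BBPZ}, and for cubic
threefolds by Engel, de Gaay Fortman and Schreieder~\cite{EGS}.

\medskip

Kulikov~\cite{Kul} proposed to deduce the irrationality of the very
general cubic fourfold from the indecomposability of transcendental
lattices of surfaces. Auel, B\"ohning and von Bothmer~\cite{ABB} showed
that the Fermat sextic violates this hypothesis. The irrationality was
later proved with quantum cohomology by Katzarkov, Kontsevich, Pantev
and Yu~\cite{KKPY}, see also \cite{Gue}, but their method does not
address stable rationality.

Another strategy, due to Colliot-Th\'el\`ene and described in
\cite[\S1]{ABB}, does address it. One says that $\CH_0(X)$ is
\emph{universally trivial} if $\deg:\CH_0(X_L)\to\Z$ is an isomorphism
for every field $L\supset\C$. This is equivalent to the existence of an
integral decomposition of the diagonal, and to the triviality of the
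unramified groups of all cycle modules~\cite{Mer}. Stably rational
varieties have this property, and the theorems of \cite{Hot},
\cite{BBPZ}, \cite{EGS} are proved by showing that it fails. One would
therefore like to know which cubics have it.

Voisin~\cite{V17} proved that it holds for special cubic fourfolds of
discriminant not divisible by $4$, which are dense in moduli, and for
countably many families of cubic threefolds of codimension at most $3$.
In higher dimension it holds for the classical rational cubics of even
dimension, for the almost diagonal cubics of
Colliot-Th\'el\`ene~\cite{CT}, for cubics whose equation splits off a
ternary form \cite[Prop.~8.1]{A1}, and for the stably rational cubics
of Tschinkel and Zhang~\cite{TZ}. To our knowledge, for each $n\ge5$ the
examples in the literature all lie in a proper closed subset of the
moduli space. We show that for $n=6$ no such subset contains all the
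cubics with this property.

\begin{theorem}
\label{tMain}
The $56$-dimensional moduli space of smooth complex cubic sixfolds
contains countably many irreducible closed subvarieties of dimension
$48$, with Zariski dense union, all of whose members have universally
trivial $\CH_0$.
\end{theorem}

Thus neither zero-cycles nor unramified cohomology can obstruct stable
rationality on a nonempty Zariski open set of cubic sixfolds.

\medskip

The proof has two parts. The first works in any dimension. By
\cite{V17}, a decomposition of the diagonal forces the whole
intersection form on the middle cohomology of a cubic threefold or
fourfold to come from varieties of smaller dimension, much as in
Kulikov's argument. We show that, conversely, a small odd piece of the
form is enough. Let $\Delta\subset X\times X$ be the diagonal.

\begin{theorem}
\label{tCriterion}
Let $X$ be a smooth complex cubic hypersurface of dimension $n\ge2$ and
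let $D\subsetneq X$ be a closed subset. Suppose that there is an
$n$-cycle $\Gamma$ on $D\times D$, invariant under the exchange of the
factors, such that
\[
[\Gamma]\in H^n(X,\Q)_{\prim}\otimes H^n(X,\Q)_{\prim}
\qquad\text{and}\qquad
\deg(\Gamma\cdot\Delta)\equiv2\pmod4 .
\]
Then $\CH_0(X)$ is universally trivial. In particular, this is so if
$n$ is even and some integral algebraic cycle has class
$v\in H^n(X,\Z)_{\prim}$ with $v^2\equiv2\pmod4$.
\end{theorem}

For $n=4$ the last assertion is essentially Voisin's theorem, and the
idea of counting secant lines modulo $2$ comes from her proof. Her
passage from cohomology to Chow groups assumes that the integral
cohomology modulo algebraic classes has no $2$-torsion, and she singles
out cubic sixfolds as the first case where this was unknown. Our
argument, in Section~\ref{sSecants}, needs no such assumption. It also
shows that a cubic threefold has universally trivial $\CH_0$ if and only
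if its intermediate Jacobian contains a curve of odd degree.

The second part supplies the cycles. The rational Hodge conjecture
would not suffice here, since an even multiple of $v$ is useless. In
Section~\ref{sFermat} we exhibit $45$ three-dimensional linear spaces on
the Fermat cubic sixfold. In Section~\ref{sBundles} we glue their matrix
factorizations into vector bundles whose obstruction spaces have
dimension at most $8$, however large the multiplicities are. In
Section~\ref{sDensity} we deform these bundles along Hodge loci and
prove Theorem~\ref{tMain}.

\medskip

We do not decide whether the very general cubic fourfold or sixfold has
universally trivial $\CH_0$. Nor do we prove that our sixfolds are
stably rational, or that they are dense in the Euclidean topology.

\medskip

Several ideas in the second part are borrowed. The propagation of cycles
along Hodge loci by means of small obstruction spaces is the
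semiregularity method of Bloch~\cite{Blo} and
Buchweitz--Flenner~\cite{BF}, used for cubic fourfolds in \cite{AT}.
Shrinking an obstruction space by modifying a bundle goes back at least
to de Jong~\cite{dJ}. Hodge loci of sums of linear cycles on Fermat
cubics were studied by Movasati~\cite{Mov}. The final tangent space
argument is a variant of Green's density criterion
\cite[\S5.3.4]{Vbook}.

\section{Secant lines and zero-cycles on cubic hypersurfaces}
\label{sSecants}

In this section $X\subset\P^{n+1}$ is a smooth complex cubic with
$n\ge2$. Fix a point $o\in X(\C)$, put $L=\C(X)$, and let $\eta\in X(L)$
be the generic point. We use three known facts, for which see
\cite[\S\S1,2]{ACP}:
\begin{itemize}
\item $\CH_0(X)=\Z o$;
\item $\CH_0(X)$ is universally trivial if and only if $\eta=o$ in
$\CH_0(X_L)$;
\item $2(\eta-o)=0$ in $\CH_0(X_L)$.
\end{itemize}

Let $X^{[2]}$ be the Hilbert scheme of subschemes of length two. Let
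$\rho:X^{[2]}\to\mathrm{Gr}(2,n+2)$ send a subscheme to the line that it
spans, and let $\mathscr S$ and $\mathscr Q$ be the tautological
subbundle and quotient bundle, of ranks $2$ and $n$.

\begin{definition}
The \emph{order} of an $n$-cycle $W$ on $X^{[2]}$ is
$\ord(W)=\deg\bigl(c_n(\rho^*\mathscr Q)\cap W\bigr)$. It counts the
lines of the family $W$ through a general point of $\P^{n+1}$.
\end{definition}

\begin{proposition}
\label{pOrder}
Suppose that all the subschemes parametrized by the support of $W$ are
supported on a fixed closed subset $D\subsetneq X$. Then
$\ord(W)(\eta-o)=0$ in $\CH_0(X_L)$.
\end{proposition}

\begin{proof}
The point $\eta$ defines a section of $\mathscr Q_L$ that vanishes
exactly at the lines through $\eta$. The localized top Chern class
\cite[\S14.1]{Ful} represents $c_n(\rho^*\mathscr Q)\cap W_L$ by a
zero-cycle $z$ made of closed points $\xi$ of the support of $W_L$ with
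$\eta\in\rho(\xi)$.

Take such a point $\xi$ and work over its residue field. Since
$\eta\notin D_L$, the subscheme $\xi$ is disjoint from $\eta$. Hence $X$
contains the divisor $\xi+\eta$ of degree three on the line $\rho(\xi)$.
This divisor represents the intersection product of the line with $X$,
whether or not the line lies on $X$. All lines are rationally equivalent
in $\P^{n+1}$, so $\xi+\eta=3o$ in the Chow group.

Let $u:\CH_0(X^{[2]}_L)\to\CH_0(X_L)$ be induced by the universal
subscheme. Pushing these relations down to $L$ and adding them gives
\[
u(z)+\ord(W)\,\eta=3\ord(W)\,o .
\]
The class of $z$ comes from $\CH_0(X^{[2]})$, so $u(z)$ comes from
$\CH_0(X)=\Z o$. Thus $u(z)=2\ord(W)\,o$, and the assertion follows.
\end{proof}

Let $\tau:Y\to X\times X$ be the blow-up of $\Delta$, with exceptional
divisor $E$, and let $q:Y\to X^{[2]}$ be the double cover. If $\Gamma$
is a symmetric $n$-cycle on $D\times D$, none of its components lies in
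$\Delta$. Its strict transform $\widetilde\Gamma$ is then of the form
$q^*W$, where $W$ satisfies the hypothesis of Proposition~\ref{pOrder}.

\begin{lemma}
\label{lParity}
If $[\Gamma]\in H^n(X,\Q)_{\prim}^{\otimes2}$, then
$2\ord(W)\equiv\deg(\Gamma\cdot\Delta)\pmod4$.
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be the two hyperplane classes on $Y$. For $f\in\Z[a,b]$
homogeneous of degree $n$, put
\[
\Phi(f)=\deg\bigl(f(h_1,h_1-E)\cap\widetilde\Gamma\bigr).
\]
By primitivity, every monomial $h_1^ih_2^{n-i}$ has degree zero on
$\widetilde\Gamma$. In particular $\Phi(a^n)=0$. Since $h_1E=h_2E$, we
may also compute $\Phi(f)$ with $f(h_1,h_2-E)$. Now $h_1$ and $h_2-E$
are the Chern roots of $q^*\rho^*\mathscr S^\vee$. Hence $\Phi(f)$ is
even for every symmetric $f$. If $s_k=\sum_{i=0}^ka^ib^{k-i}$, then
$\Phi(s_n)=2\ord(W)$.

Write $(1+t)^{n+2}/(1+3t)=\sum\gamma_it^i$, so that
$c_i(T_X)=\gamma_ih^i$. The excess intersection formula gives
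\[
\tau^*[\Delta]=-\sum_{i=0}^{n-1}\gamma_ih_1^i(-E)^{n-i}.
\]
Therefore $\deg(\Gamma\cdot\Delta)=-\Phi(g)$, where
$g=\sum_{i=0}^n\gamma_ia^i(b-a)^{n-i}$. Substituting $t=y/(1-ay)$, we
find
\begin{align*}
g&=\operatorname*{Res}_{t=0}
\frac{(1+at)^{n+2}\,dt}{(1+3at)(1-(b-a)t)\,t^{n+1}}\\
&=\operatorname*{Res}_{y=0}
\frac{dy}{(1-ay)(1-by)(1+2ay)\,y^{n+1}}
=\sum_{k=0}^n(-2a)^ks_{n-k}.
\end{align*}
Finally $as_{n-1}=a^n+ab\,s_{n-2}$, so $\Phi(as_{n-1})$ is even. It
follows that $\Phi(g)\equiv\Phi(s_n)=2\ord(W)$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCriterion}]
By Lemma~\ref{lParity} the order of $W$ is odd. By
Proposition~\ref{pOrder}, the $2$-torsion class $\eta-o$ vanishes. For
the last assertion, take $\Gamma=Z\times Z$ with $Z$ a cycle of class
$v$.
\end{proof}

In odd dimension the criterion has the following consequences, which are
not needed for Theorem~\ref{tMain}.

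\begin{corollary}
\label{cOdd}
Let $n\ge3$ be odd and let $C$ be a smooth projective curve, with a
symplectic basis $(a_k,b_k)$ of $H_1(C,\Z)$. Let $Z$ be a cycle on
$C\times X$ with class in $H^1(C,\Z)\otimes H^n(X,\Z)$, viewed as a map
$\varphi:H_1(C,\Z)\to H^n(X,\Z)$. If
$\sum_k\varphi(a_k)\cdot\varphi(b_k)$ is odd, then $\CH_0(X)$ is
universally trivial.
\end{corollary}

\begin{proof}
Discard the components of $Z$ that do not dominate $C$. This changes
$[Z]$ only by an element of $H^2(C)\otimes H^{n-1}(X)$. Let $\Gamma$ be
the pushforward of the cycle $Z\times_CZ$ to $X\times X$. It is
symmetric, and it is supported on $D\times D$ with
$\dim D\le(n+1)/2<n$. Its class is
$\pm\sum_k\bigl(\varphi(a_k)\otimes\varphi(b_k)-\varphi(b_k)\otimes\varphi(a_k)\bigr)$,
so Theorem~\ref{tCriterion} applies.
\end{proof}

\begin{corollary}
A smooth cubic threefold $X$ has universally trivial $\CH_0$ if and only
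if its intermediate Jacobian $(J,\Theta)$ contains a curve of odd degree
with respect to $\Theta$.
\end{corollary}

\begin{proof}
If $\CH_0(X)$ is universally trivial, then $\Theta^4/4!$ is the class of
a $1$-cycle \cite{V17}. This cycle has degree $5$, so one of its
components has odd degree. Conversely, let $C\to J$ be the normalization
of an irreducible curve of odd degree. The induced map $\varphi$ is an
integral Hodge class of degree four on $C\times X$, and
$\sum_k\varphi(a_k)\cdot\varphi(b_k)=\pm C\cdot\Theta$. Such classes are
algebraic on the total space of any smooth family of cubic threefolds
over a projective curve \cite{V13}. Now apply Corollary~\ref{cOdd}.
\end{proof}

\section{The Fermat cubic sixfold}
\label{sFermat}

Index the coordinates of $V=\C^8$ by $\F_7\cup\{\infty\}$. Let
$F=\sum x_i^3$, let $X_0\subset\P(V)$ be its zero locus, and let
$\omega$ be a primitive cube root of unity. We use the tetracode
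\[
\code=\{(\alpha,\beta,\alpha+\beta,\beta-\alpha)\mid\alpha,\beta\in\F_3\}\subset\F_3^4 .
\]
It equals its orthogonal complement. Each of its eight nonzero words has
exactly one zero entry, and each coordinate takes each value three times
on $\code$.

\begin{notation}
\label{nSpaces}
Consider the following five perfect matchings of the index set. Their
edges are ordered and oriented as written.
\begin{align*}
\pi_1&=(\infty1,\ 02,\ 36,\ 45), & \pi_0&=(\infty0,\ 16,\ 25,\ 34),\\
\pi_2&=(\infty2,\ 04,\ 65,\ 13), & \pi_3&=(\infty3,\ 24,\ 15,\ 06),\\
\pi_4&=(\infty4,\ 01,\ 53,\ 26).
\end{align*}
For $\zeta=(\zeta_e)_{e\in\pi_t}\in\code$, let
\[
P_{t,\zeta}=\{x_j=-\omega^{\zeta_e}x_i\ \text{ for all } e=ij\in\pi_t\}\subset X_0 .
\]
This is a linear space of dimension three. Put
$\TT_t=\{P_{t,\zeta}\mid\zeta\in\code\}$. We call the $27$ members of
$\TT_1\cup\TT_2\cup\TT_4$ \emph{inner} and the $18$ members of
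$\TT_0\cup\TT_3$ \emph{outer}. We write $\Lambda_P\subset V$ for the
vector space underlying $P$.
\end{notation}

The permutation $\sigma:i\mapsto2i$ of the coordinates permutes
$\TT_1,\TT_2,\TT_4$ cyclically. An element $g\in\F_3^8$ acts on $V$ by
$x_i\mapsto\omega^{g_i}x_i$. It preserves $\TT_t$ if its vector of
differences $(g_j-g_i)_{ij\in\pi_t}$ lies in $\code$.

For an edge $e=ij$ and $c\in\F_3$, let $p_{e,c}\in V$ be the vector with
$x_i=1$, $x_j=-\omega^c$ and all other coordinates zero. The twelve
vectors $p_{e,c}$ with $e\in\pi_t$ span $V$, and we call them the
\emph{vertices} of $\TT_t$. Each member of $\TT_t$ is spanned by four
vertices, and each vertex lies on three members.

\begin{lemma}
\label{lIncidence}
Any two of the $45$ spaces meet in at most one point. Two members of the
same $\TT_t$ meet in a vertex. If $t\ne k$, each member of $\TT_t$ meets
exactly three members of $\TT_k$, at points with no zero coordinate.
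\end{lemma}

\begin{proof}
Two distinct words of $\code$ agree in exactly one place, which proves
the second assertion. The matching $\pi_t$ joins $t$ to $\infty$ and
every other $i$ to $2t-i$. Two distinct reflections of $\F_7$ compose to
a nontrivial translation, so $\pi_t\cup\pi_k$ is a single cycle of
length eight. Hence the equations of $P_{t,\zeta}\cap P_{k,\zeta'}$
determine all coordinates from any one of them. They have a nonzero
solution exactly when a relation $\sum\pm\zeta_e=\sum\pm\zeta'_e$ holds.
As $\code^\perp=\code$ has no word with four nonzero entries, the right
side takes each value three times on $\code$.
\end{proof}

\begin{proposition}
\label{pGluing}
Suppose that a linear form $\phi_P\in\Lambda_P^\vee$ is given for each
inner $P$, and that $\phi_P=\phi_{P'}$ on $\Lambda_P\cap\Lambda_{P'}$
for all $P,P'$. Then the $\phi_P$ are the restrictions of one linear
form on $V$.
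\end{proposition}

\begin{proof}
The forms on the members of $\TT_t$ are determined by their values at
the twelve vertices. For $e=ij$, the functions $x_i$, $x_j$ and
$x_i^2/x_j$ are homogeneous of degree one and are linearly independent
on the three vertices $p_{e,c}$. So there are unique
$\lambda_t\in V^\vee$ and $d_e\in\C$ such that
\[
\phi_P=\lambda_t+\sum_{e=ij\in\pi_t}d_e\,x_i^2/x_j
\qquad\text{for all }P\in\TT_t,\quad t\in\{1,2,4\}.
\]
Define vectors $a_i\in\F_3^3$ by
\[
\begin{array}{c|cccccccc}
i&\infty&0&1&2&3&4&5&6\\\hline
a_i&000&021&100&001&120&012&222&200
\end{array}
\]
Their differences along $\pi_1$ are $(100,010,110,210)$, and along
$\pi_2$ they are $(001,021,022,020)$. Both have the shape
$(\alpha,\beta,\alpha+\beta,\beta-\alpha)$. Thus for each $y\in\F_3^3$
the element $g(y)=(a_i\cdot y)_i$ preserves $\TT_1$ and $\TT_2$.

Let $p$ be a vector whose coordinates are alternately $1$ and $-1$ along
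the cycle $\pi_1\cup\pi_2$. It lies on $P_{1,0}$ and $P_{2,0}$. Hence
each $g(y)p$ lies on a member of $\TT_1$ and a member of $\TT_2$, and
the expressions for $t=1$ and $t=2$ agree there. As a function of $y$,
the coordinate $x_i$ of $g(y)p$ is $\pm$ the character $a_i$, and
$x_i^2/x_j$ is $\pm$ the character $-a_i-a_j$. The latter are
\[
\begin{array}{c|cccc|cccc}
ij&\infty1&02&36&45&\infty2&04&65&13\\\hline
-a_i-a_j&200&011&010&102&002&000&211&110
\end{array}
\]
Only $200$ and $000$ occur twice in the two tables. By independence of
characters,
\[
d_{02}=d_{36}=d_{45}=d_{\infty2}=0 .
\]
The same conclusion holds for the translates of the system $(\phi_P)$ by
powers of $\sigma$. The four edges above represent all the
$\sigma$-orbits of edges of $\pi_1,\pi_2,\pi_4$, so every $d_e$
vanishes. Since the $a_i$ are distinct, we then get
$\lambda_1=\lambda_2$, and $\lambda_2=\lambda_4$ follows by symmetry.
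\end{proof}

\begin{lemma}
\label{lSpan}
Each outer space is spanned by its points of intersection with inner
spaces.
\end{lemma}

\begin{proof}
Let $P\in\TT_t$ with $t\in\{0,3\}$, and write
$\Lambda_P=\bigoplus_{e\in\pi_t}\Lambda_e$ as the sum of the lines
through its vertices. For $k\in\{1,2\}$, let $g\in\F_3^8$ be constant on
the four edges of $\pi_t$, with the following values.
\[
\begin{array}{c|cc}
&k=1&k=2\\\hline
t=0&(0,1,2,1)&(0,1,1,2)\\
t=3&(0,2,0,1)&(0,1,2,2)
\end{array}
\]
The differences of $g$ along $\pi_k$ are $(0,1,1,1)$ for $(t,k)=(3,1)$
and $(1,2,0,1)$ in the other cases. So $g$ preserves $P$ and $\TT_k$.

By Lemma~\ref{lIncidence}, $P$ meets a member of $\TT_k$ at a vector $p$
with nonzero components in all four lines $\Lambda_e$. The span in
question contains $p$, $gp$ and $g^2p$, hence the components of $p$ in
the eigenspaces of $g$. It therefore contains the two lines $\Lambda_e$
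at the unrepeated entries of $g$, and a vector with nonzero components
in the other two lines. The positions of the repeated entries are
different for $k=1$ and $k=2$. So the span contains three of the lines,
and then also the fourth.
\end{proof}

\section{Matrix factorizations and obstruction spaces}
\label{sBundles}

Here we construct the bundles that will be deformed.

\begin{proposition}
\label{pBundle}
Let an integer $m_P\ge0$ be given for each outer $P$. Choose $N\ge1$
with $N\ge m_P$ for all of them, and put $m_P=N$ for each inner $P$.
Then there is a vector bundle $\EE$ on $X_0$ with
$\dim\Ext^2(\EE,\EE)\le8$ such that, for some integers $c$ and $a_j$,
\[
[\EE]=\sum_Pm_P[\OO_P(c)]+\sum_ja_j[\OO(j)]\qquad\text{in }K_0(X_0).
\]
\end{proposition}

Grade $S=\C[V]$ by giving each variable degree $2/3$, so that $F$ has
degree $2$. A \emph{factorization} is a finitely generated free
$S$-module $K$, graded by $\frac13\Z$, with an $S$-linear map $d$ of
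degree $1$ such that $d^2=F$. An element of degree $t$ is even or odd
according to the parity of $3t$. The graded commutator with $d$ makes
$\Hom_S(K,K')$ a complex, finite-dimensional in each degree. We denote
its cohomology by $H^t(K,K')$, for $t\in\frac13\Z$.

The cokernel of $d:K_{\mathrm{odd}}\to K_{\mathrm{even}}$ is a graded
maximal Cohen--Macaulay module over $S/(F)$, and defines a vector bundle
$\EE(K)$ on $X_0$. The complexes above compute the positive $\Ext$
groups of these modules \cite{Eis}, \cite{Buc}. The modules have depth
$7$, so
\[
\Ext^i_{X_0}\bigl(\EE(K),\EE(K')(j)\bigr)=H^{i+2j/3}(K,K')
\qquad\text{for }1\le i\le5 .
\]
The canonical bundle of $X_0$ is $\OO(-5)$. For $\EE=\EE(K)$, Serre
duality therefore gives
\begin{equation}
\label{eSerre}
\Ext^2(\EE,\EE)^\vee=\Ext^4(\EE,\EE(-5))=H^{2/3}(K,K).
\end{equation}

If $P=\{\ell_1=\dots=\ell_4=0\}$ is a three-dimensional linear space on
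$X_0$, write $F=\sum\ell_kq_k$. The Koszul factorization $K_P$ is the
exterior algebra over $S$ on generators $\epsilon_1,\dots,\epsilon_4$ of
degree $-1/3$, with
$d=\sum(\ell_k\,\partial/\partial\epsilon_k+q_k\epsilon_k)$. Up to a
twist independent of $P$, the bundle $\EE(K_P)$ is a high even syzygy of
$\OO_P$ in a resolution by sums of line bundles \cite{Eis}. Hence
$[\EE(K_P)]=[\OO_P(c)]$ modulo classes of line bundles, with $c$
independent of $P$.

\begin{lemma}
\label{lExt}
Let $P,P'\subset X_0$ be three-dimensional linear spaces.
\begin{enumerate}
\item $H^{2/3}(K_P,K_P)=\Lambda_P^\vee\cdot\id$.
\item If $P\cap P'=\emptyset$, then $H^t(K_P,K_{P'})=0$ for $t\ne4/3$.
\item If $\Lambda_P\cap\Lambda_{P'}=\C p$ is a line, then
$H^t(K_P,K_{P'})$ has dimension one for $t=1,5/3$ and vanishes
otherwise. Multiplication by $x\in V^\vee$ from $H^1$ to $H^{5/3}$ is
$x(p)$ times a fixed isomorphism.
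\end{enumerate}
\end{lemma}

\begin{proof}
We may replace the target $K_{P'}$ by the module $\C[\Lambda_{P'}]$, of
which it is the stabilization; see \cite{Dyc}. Up to signs, the complex
becomes the exterior algebra over $\C[\Lambda_{P'}]$ on generators
$\theta_k$ of degree $1/3$, with differential $d'+d''$, where
\[
d'=\sum\ell_k\theta_k,\qquad d''=\sum q_k\,\partial/\partial\theta_k .
\]
Put $\Lambda=\Lambda_P\cap\Lambda_{P'}$ and $s=\dim\Lambda$. After a
change of basis, $\ell_1,\dots,\ell_s$ vanish on $\Lambda_{P'}$ and the
other $\ell_k$ are independent on it. The cohomology of $d'$ is then
\[
\theta_{s+1}\cdots\theta_4\cdot\textstyle\bigwedge(\theta_1,\dots,\theta_s)\otimes\C[\Lambda].
\]
On it, $d''$ induces the Koszul differential of $q_1,\dots,q_s$.

At a nonzero point of $\Lambda$, the differential $\sum q_k\ell_k$ of
$F$ is nonzero and annihilates $\Lambda_{P'}$. So $q_k$ vanishes there
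for $k>s$, and $q_1,\dots,q_s$ do not all vanish there. These quadrics
thus form a regular sequence in $\C[\Lambda]$. The spectral sequence of
the double complex degenerates, and gives an isomorphism of graded
$S$-modules
\[
H^\bullet(K_P,K_{P'})\cong\theta_{s+1}\cdots\theta_4\cdot\C[\Lambda]/(q_1,\dots,q_s).
\]
The three assertions are the cases $s=4,0,1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pBundle}]
Order the $45$ spaces so that the inner ones come first, and put
$M_P=\C^{m_P}$. An \emph{arrow} $P\to P'$ is a pair $P<P'$ of spaces
that meet. For each arrow choose a vector $p_{PP'}$ spanning
$\Lambda_P\cap\Lambda_{P'}$.

\medskip

\textbf{Step 1.} We attach a linear map $f_{PP'}:M_P\to M_{P'}$ to each
arrow. The three members of $\TT_t$ through a vertex are joined by three
arrows. At each vertex of $\TT_1$, give one of the three arrows the
matrix $\mathrm{diag}(1,\dots,N)$. At each vertex of $\TT_2$, give one
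of them the matrix of a fixed cyclic permutation of length $N$. Give all
other arrows between inner spaces the identity. Give all arrows from
inner spaces to an outer space $P'$ one fixed surjection
$\C^N\to M_{P'}$, and give all remaining arrows the zero map.

We claim that the solutions
$(\phi_P)\in\bigoplus_P\End(M_P)\otimes\Lambda_P^\vee$ of
\begin{equation}
\label{eLinear}
f_{PP'}\circ\phi_P(p_{PP'})=\phi_{P'}(p_{PP'})\circ f_{PP'}
\qquad\text{for all arrows }P\to P'
\end{equation}
are exactly those of the form $\phi_P=x\cdot\id$ with $x\in V^\vee$.

At each vertex of $\TT_1$, $\TT_2$ or $\TT_4$, at least two of the three
arrows carry the identity. So the inner $\phi_P$ agree at all points of
intersection. By Proposition~\ref{pGluing}, applied to each matrix
entry, they are the restrictions of one
$\phi\in\End(\C^N)\otimes V^\vee$. The vertices of $\TT_1$ span $V$, and
so do those of $\TT_2$. Hence every value of $\phi$ commutes with the
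diagonal matrix and with the cyclic permutation, and $\phi=x\cdot\id$.
For $P'$ outer, \eqref{eLinear} and surjectivity give
$\phi_{P'}(p)=x(p)\,\id$ at each point $p$ where $P'$ meets an inner
space. The claim now follows from Lemma~\ref{lSpan}.

\medskip

\textbf{Step 2.} Let $(K,d)=\bigoplus_PM_P\otimes K_P$. For each arrow
choose a cocycle $e_{PP'}$ generating $H^1(K_P,K_{P'})$, and put
$\delta_1=\sum f_{PP'}\otimes e_{PP'}$. We construct maps $\delta_k$ of
degree $1$, raising the position in our ordering by at least $k$, such
that
\[
[d,\delta_k]=-\sum_{i=1}^{k-1}\delta_i\delta_{k-i}.
\]
By induction the right side is a cocycle of degree $2$ that raises the
position by at least $k$. By Lemmas~\ref{lIncidence} and~\ref{lExt} we
have $H^2(K_P,K_{P'})=0$ for $P\ne P'$. So $\delta_k$ exists, and
$\delta_k=0$ for $k\ge45$.

For $z\in\C$, the map $d+\sum z^k\delta_k$ has square $F$ and defines a
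factorization $K_z$. This is filtered with quotients $M_P\otimes K_P$.
Hence $\EE(K_z)$ has the required class in $K_0(X_0)$.

\medskip

\textbf{Step 3.} Regard $z$ as a variable. Over $\C[[z]]$, the complex
$\Hom_S(K_z,K_z)$ is the direct sum of a contractible complex and a
minimal one. The minimal complex has terms $H^t(K,K)[[z]]$ and
differential $z[\delta_1,-]+O(z^2)$. For general $z\in\C$ it follows
that
\[
\dim H^{2/3}(K_z,K_z)\le
\dim\ker\bigl([\delta_1,-]:H^{2/3}(K,K)\to H^{5/3}(K,K)\bigr).
\]
By Lemma~\ref{lExt}, we have
$H^{2/3}(K,K)=\bigoplus_P\End(M_P)\otimes\Lambda_P^\vee$, and the kernel
is defined by the equations \eqref{eLinear}. It has dimension $8$ by
Step~1. In view of \eqref{eSerre}, we may take $\EE=\EE(K_z)$.
\end{proof}

\section{Hodge loci and density}
\label{sDensity}

We return to the usual grading of $S$. Let $B\subset S_3$ be the open
set of smooth cubic forms, which has dimension $120$, and let
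$R=S/(x_i^2)_i$ be the Jacobian ring of $F$. Griffiths' residues
\cite[Ch.~6]{Vbook} identify
\[
H^{3,3}(X_0)_{\prim}=R_4,\qquad H^{2,4}(X_0)=R_7\cong\C^8,
\]
and show that $H^{1,5}$ and $H^{0,6}$ vanish. Here $w\in R_4$
corresponds to the residue of $w\Omega/F^4$, with $\Omega$ the Euler
form. Up to a nonzero constant, the derivative of the period map in the
direction $\xi\in S_3$ is the multiplication $\xi:R_4\to R_7$.

\begin{definition}
An element $v\in R_4$ is \emph{regular} if $v:S_3\to R_7$ is surjective.
By Gorenstein duality in $R$, this means that $xv\ne0$ for all nonzero
$x\in R_1$.
\end{definition}

Let $v$ be a regular primitive Hodge class on $X_0$. Near $F$, the locus
$N_v\subset B$ where $v$ remains a Hodge class is defined by eight
equations with independent differentials. So $N_v$ is a smooth germ of
dimension $112$, with tangent space $\{\xi\in S_3\mid\xi v=0\}$.

For a $3$-cycle $Z$ on a cubic sixfold with hyperplane class $h$, put
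\[
v(Z)=3[Z]-(\deg Z)h^3 .
\]
This is a primitive integral algebraic class. Let $U_t\subset R_4$ be
the span of the classes $v(P)$ with $P\in\TT_t$.

For $\varepsilon\in\F_3^{\pi_t}$, let $x^\varepsilon$ be the product
over $e=ij\in\pi_t$ of $x_i$, $1$ or $x_j$, according as
$\varepsilon_e=-1$, $0$ or $1$. Let $\pm c_e$ be the two nonzero words
of $\code$ that vanish at $e$.

\begin{lemma}
\label{lClasses}
We have $\sum_{P\in\TT_t}v(P)=0$. The space $U_t$ has a basis consisting
of the eight elements
\[
b_l=x_l\,(x^{c_e}-x^{-c_e}),\qquad e\in\pi_t,\quad l\in e .
\]
\end{lemma}

\begin{proof}
The classes of linear cycles are known \cite{MV}, but we can find them
by symmetry. The normal bundle of $P$ in $X_0$ has total Chern class
$(1+h)^4/(1+3h)$, so $P^2=-5$ and $v(P)\ne0$. Let $w\in R_4$ represent
$v(P_{t,0})$. For each edge $ij$, the space $P_{t,0}$ is preserved by
multiplying $x_i$ and $x_j$ by $\omega$, and by exchanging them. These
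maps multiply $\Omega$ by $\omega^2$ and $-1$. Hence $w$ is linear and
antisymmetric in $x_i,x_j$, and is a multiple of $\prod(x_i-x_j)$.

Translating by the element with $(g_i,g_j)=(\zeta_e,-\zeta_e)$, which
preserves $\Omega$, we obtain
\[
v(P_{t,\zeta})=\kappa\prod_{e=ij}(\omega^{-\zeta_e}x_i-\omega^{\zeta_e}x_j)
=\kappa\sum_{\varepsilon\in\{\pm1\}^4}\Bigl(\prod_e\varepsilon_e\Bigr)\omega^{\varepsilon\cdot\zeta}x^\varepsilon ,
\]
with $\kappa\ne0$ independent of $\zeta$. Let $1_e$ be the standard
basis vector of $\F_3^{\pi_t}$ at $e$. The sixteen sign vectors are the
vectors $\pm1_e\pm c_e$, and the eight vectors $\pm1_e$ define the eight
nontrivial characters of $\code$. Both assertions follow by Fourier
inversion on $\code$.
\end{proof}

\begin{lemma}
\label{lTangent}
Put $U=U_0+U_3$. There are $\xi_0\in S_3$ and a regular $v_0\in U$ such
that $\xi_0v_0=0$ and $\xi_0U=R_7$.
\end{lemma}

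\begin{proof}
For $t=0$ take the words $c_e$ to be
\[
(0,1,1,1),\quad(1,0,1,-1),\quad(1,-1,0,1),\quad(1,1,-1,0),
\]
and put
\[
\xi_0=\sum_{e\in\pi_0}x^{-c_e}
=x_1x_2x_3+x_\infty x_2x_4+x_\infty x_3x_6+x_\infty x_1x_5 .
\]
For a sign vector $\varepsilon$, the product $x^{-c_e}x^\varepsilon$ is
nonzero in $R$ only if $\varepsilon=c_e\pm1_e$. Hence, for
$l\in e\in\pi_0$, we have $\xi_0b_l=x_l\prod_{k\notin e}x_k$. These are
the eight monomials of $R_7$, so $\xi_0U_0=R_7$.

Now let $t=3$. Each of the last three monomials of $\xi_0$ contains both
variables of an edge of $\pi_3$, and so kills $U_3$. The monomial
$x_1x_2x_3$ kills all but two of the sixteen monomials $x^\varepsilon$.
Thus $\xi_0$ kills at least six of the basis vectors of $U_3$. Choose
two of these, $b_l$ and $b_{l'}$, with $l$ and $l'$ on different edges,
and let $v_0$ be a general linear combination of them.

It remains to see that $v_0$ is regular. The ring $R$ is graded by the
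degrees in the four edges of $\pi_3$, and $v_0$ is homogeneous. So it
suffices to test linear forms in the two variables of a single edge
$ij$. Writing $v_0=x_iu+x_ju'$, we need $u$ and $u'$ to be linearly
independent. This is an open condition. It holds for $b_l$ if
$l\notin\{i,j\}$, and otherwise it holds for $b_{l'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
By Lemma~\ref{lIncidence} we can choose disjoint outer spaces $P'$ and
$P''$. Consider the cycles $Z=\sum m_PP$ as in
Proposition~\ref{pBundle} for which $m_{P'}$ and $m_{P''}$ are odd and
the other outer multiplicities are even. By Lemma~\ref{lClasses} the
inner spaces do not contribute to $v(Z)$. Hence the classes $v(Z)$ are
Zariski dense in $U$, and $v(Z)\equiv[P']-[P'']$ modulo $2H^6(X_0,\Z)$.
It follows that
\[
v(Z)^2\equiv(P'-P'')^2=-10\equiv2\pmod4 .
\]
Let $\mathscr V$ be the set of those classes $v(Z)$ that are regular. By
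Lemma~\ref{lTangent}, it is Zariski dense in $U$.

\medskip

\textbf{Step 1.} Fix $v=v(Z)\in\mathscr V$ and let $\EE$ be the bundle
of Proposition~\ref{pBundle}. We deform $\EE$ along $N_v$.

For $m\gg0$ choose a surjection $\OO(-m)^r\to\EE$, with kernel
$\mathscr K$. It defines a point $y_0$ of the relative Quot scheme of
the universal cubic over $B$. The relative tangent space at $y_0$ is
$\Hom(\mathscr K,\EE)$; let $e$ be its dimension. The obstructions lie
in $\Ext^1(\mathscr K,\EE)=\Ext^2(\EE,\EE)$, which has dimension at most
$8$. By the standard dimension estimate, there is an irreducible
component $Q$ through $y_0$ of dimension at least $120+e-8$. We shrink
$Q$ so that the quotients are locally free.

The fiber of $Q\to B$ has dimension at most $e$ at $y_0$. So the Zariski
closure $Y_v\subset B$ of the image has dimension at least $112$. On the
other hand, the Chern character of the quotient is a flat section over
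$Q$, and the primitive part of $\ch_3(\EE)$ is $v/3$. Hence an analytic
neighborhood of $y_0$ maps into $N_v$. Since $N_v$ is a smooth germ of
dimension $112$, the variety $Y_v$ has dimension $112$ and is the
Zariski closure of $N_v$. In particular it is invariant under
$\mathrm{GL}(V)$, and defines a closed subvariety of dimension $48$ of
the moduli space.

\medskip

\textbf{Step 2.} We show that every cubic in $Y_v$ has universally
trivial $\CH_0$.

Let $(X,\EE')$ be a point of $Q$, and put
$\beta=[\EE']-\sum a_j[\OO(j)]\in K_0(X)$, with the $a_j$ of
Proposition~\ref{pBundle}. Since $Q$ is connected, the classes
$\ch_0(\beta)$, $\ch_1(\beta)$, $\ch_2(\beta)$ vanish in cohomology, and
$\ch_3(\beta)$ is a parallel transport of $[Z]$.

The cycle class map on $\CH^i(X)$ is injective for $i\le2$. For $i=2$
this follows from \cite{BS} and \cite{Mur}, because $\CH_0(X)=\Z$ and
$H^3(X,\Z)=0$. Also, the cohomology of $X$ has no torsion. Filter
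$K_0(X)$ by the codimension of supports. If $\beta$ lies in the $i$-th
step, it is congruent modulo the next step to the class of an integral
cycle of codimension $i$, whose cohomology class is $\ch_i(\beta)$. For
$i\le2$ this cycle is rationally trivial, so $\beta$ lies in the next
step \cite[Ex.~15.1.5]{Ful}. Taking $i=3$, we find an integral cycle
$Z'$ on $X$ with $[Z']=\ch_3(\beta)$.

Now $v(Z')^2=v^2\equiv2\pmod4$, so $\CH_0(X)$ is universally trivial by
Theorem~\ref{tCriterion}. This holds on the image of $Q$, which contains
a dense open subset of $Y_v$. The existence of a decomposition of the
diagonal specializes in smooth projective families \cite{V15}, so it
holds on all of $Y_v$.

\medskip

\textbf{Step 3.} Finally we show that the union of the $Y_v$ is Zariski
dense in $B$.

The variety
\[
I=\{(\xi,v)\in S_3\times U\mid v\text{ is regular and }\xi v=0\}
\]
is a vector bundle over a nonempty open subset of $U$. Its tangent space
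at the point $(\xi_0,v_0)$ of Lemma~\ref{lTangent} is given by
$\dot\xi v_0+\xi_0\dot v=0$. As $\xi_0U=R_7$, this tangent space maps
onto $S_3$. Hence $I\to S_3$ is dominant. The fibers of $I$ over the
points $v\in\mathscr V$ have Zariski dense union in $I$, and they are
the tangent spaces $T_FN_v$. So these tangent spaces have Zariski dense
union in $S_3$.

Suppose that a nonzero polynomial on $S_3$ vanished on every $Y_v$. The
lowest nonzero term of its Taylor expansion at $F$ would vanish on every
$T_FN_v$, and hence identically. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Cubic sixfolds that contain a three-dimensional linear space form a
proper closed subset of the moduli space. So for infinitely many $v$,
the general member of $Y_v$ contains no such space, although the
construction starts from $45$ of them.
\end{remark}

\end{document}
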